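# Secure Transmission with Multiple Antennas: The Exact Number of Secret Messages Under Beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khisti and Wornell showed that beamforming along a generalized eigenvector achieves the secrecy capacity of the MISOME wiretap channel. We determine the number of messages that this strategy can carry up to a factor $1+o(1)$, for all positive error probabilities $\epsilon$ and total variation leakages $\delta$ with $\epsilon+\delta<1$. In particular, we obtain the optimal code size of the scalar Gaussian wiretap channel, including the constant factor. The converse holds for arbitrary stochastic encoders. We then show that beamforming along the generalized eigenvector loses at most a bounded factor. For $\delta\le1/2$, this factor tends to one if and only if the receiver's channel vector is an eigenvector of the eavesdropper's Gram matrix.

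## I. Introduction

An antenna array lets a sender favor an intended receiver over an eavesdropper. Wyner's wiretap channel [2], [3] measures this advantage by the secrecy capacity. When the receiver has one antenna and the other terminals have several (the MISOME case), Khisti and Wornell [1, Theorem 2] proved that this capacity is
$$C=\{\log\lambda_{\max}(I+Phh^\dagger,\ I+PH_e^\dagger H_e)\}^+ .$$
They also proved that it is attained by sending a scalar wiretap code along the corresponding generalized eigenvector. Both assertions concern the number of messages up to a factor $e^{o(n)}$, where $n$ is the blocklength.

The capacity formula has since been extended to receivers with several antennas [4]–[6], and a strong converse is known for degraded channels [7]. The closest work on finer asymptotics is that of Yang, Schaefer and Poor [8]; see also [9], [10]. Their upper and lower bounds for the scalar Gaussian wiretap channel differ at order $\sqrt n$ in the logarithm of the code size. Without an eavesdropper, that logarithm is known up to a bounded term [11]–[13]. Taricco [14] has evaluated the constant for random spherical codes and bounded the remaining gap by Euler's constant.

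In this paper we find the logarithm of the number of secret messages under beamforming up to $o(1)$. This precision lets us decide when the beamformer of [1] is optimal. For the channels on which it is not, we determine the optimal code size only up to a bounded factor.

Several earlier ideas enter the converse. We use channel enhancement, as in [6], and reverse hypercontractivity, whose use in converses is due to Liu, van Handel and Verdú [15]. We also use a consequence of Royen's correlation inequality [16]. Its proof follows the doubling and tilting arguments of [17]–[19], and a tilted correlation inequality also appears in [20]. Hoehner and Kur [21] applied Gaussian correlation to antipodal partial coverings. The main work here is to match the receiver's and the eavesdropper's bounds without loss, for an arbitrary stochastic encoder.

Sections II and III give the notation and the model, and Section IV states the results. Section V proves an upper bound with bounded remainder. Section VI constructs the codes, and Section VII proves the exact converse. Section VIII concludes. Two technical proofs are in the Appendices.

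## II. Notation

Logarithms are natural. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $\gamma_E$ for Euler's constant. For complex arrays, $\langle a,b\rangle=\operatorname{Re}\operatorname{tr}(a^\dagger b)$ and $|a|^2=\langle a,a\rangle$. An array is *standard* if its entries are independent $\mathcal{CN}(0,1)$.

The variables $\mathsf E,\mathsf E'$ are unit exponentials, independent of everything else. The letter $c$ denotes positive constants that do not depend on $n$, the code or the codeword. We use $O_P$ and $o_P$ for orders in probability, and "whp" for "with probability tending to one."

### A. Preliminaries: Gaussian Inequalities

We use the uniform and nonuniform Berry–Esseen bounds, the Edgeworth expansion and the local limit theorem [25], together with the following facts.

**Fact 1** (Nelson [22], Borell [23]). Let $N,N'$ be standard and jointly circular Gaussian, with cross-covariance of operator norm at most $\rho<1$. For nonnegative $F,G$,
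$$\|\mathbb E[F(N)\mid N']\|_b\le\|F\|_a\quad\text{if }b>1,\ a-1\ge\rho^2(b-1),$$
$$\mathbb E[F(N)G(N')]\ge\|F\|_\theta\|G\|_\theta\quad\text{if }0<\theta\le1-\rho .$$

**Fact 2** (Royen [16]). For a centered Gaussian measure $\gamma$ and even log-concave functions $F_m$, we have $\int\prod_m F_m\,d\gamma\ge\prod_m\int F_m\,d\gamma$.

**Fact 3** (Prékopa [24]). Marginals of log-concave functions are log-concave.

The following consequence is proved in Appendix A.

**Lemma 1.** There is an absolute constant $c$ with the following property. If $C_1,\dots,C_M$ are closed convex sets of standard Gaussian measures $1-p_1,\dots,1-p_M$, then their intersection has measure at least $e^{-\sum p_m}-c\sum p_m^{3/2}$.

## III. Channel and System Model

The sender transmits $X\in\mathbb C^{n_t\times n}$ with $|X|^2\le nP$. The receiver and the eavesdropper observe
$$Y_r=h^\dagger X+N_r,\qquad Y_e=H_eX+N_e,$$
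where the noises are standard and the gains are fixed and known.

A code consists of a uniform message $W\in\{1,\dots,M\}$, a stochastic encoder $P(dx|m)$ and a decoder $\hat W(Y_r)$. We require
$$\Pr\{\hat W\ne W\}\le\epsilon,\qquad d_{\rm TV}(P_{WY_e},P_W\times P_{Y_e})\le\delta .$$
The per-codeword power constraint and this measure of leakage are the finite-blocklength conventions of [8]. Throughout, $\epsilon,\delta>0$ are fixed and $\epsilon+\delta<1$.

Let $\psi$ be a unit generalized eigenvector for $\lambda_{\max}$. Let $M^*(n)$ be the largest size of a code, and $M_{\rm BF}(n)$ the largest size when every column of $X$ is a multiple of $\psi$.

We assume $\lambda_{\max}>1$ and $H_eh\ne0$. Otherwise the capacity is zero, or the eavesdropper can be nulled at no cost. Then
$$s_1=P|h^\dagger\psi|^2>s_2=P|H_e\psi|^2>0,\qquad C=\log\frac{1+s_1}{1+s_2}.$$
Thus $M_{\rm BF}(n)$ is the optimal code size of the scalar wiretap channel with signal-to-noise ratios $s_1,s_2$.

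## IV. Main Results

### A. The Number of Secret Messages

Put $\sigma_j=\sqrt{s_j(s_j+2)}/(1+s_j)$. For $0\le p<\delta$, define $q_1,q_2$ by
$$\Phi(-q_1)=\epsilon'=\frac{\epsilon}{1-p},\qquad \Phi(-q_2)=\delta'=\frac{\delta-p}{1-p}.$$
Fix a value of $p$ attaining
$$D=\min_{0\le p<\delta}(\sigma_1q_1+\sigma_2q_2),\tag{1}$$
and set
$$u_1^*=-\sigma_1q_1,\quad u_2^*=\sigma_2q_2,\quad d_j=\frac{\varphi(q_j)}{\sigma_j},\quad \beta_j=-\frac{s_j(s_j+3)(q_j^2-1)}{3(1+s_j)(2+s_j)}.$$

Let $g_j(u,\omega)$ be the centered bivariate normal density with covariance
$$\frac1{(1+s_j)^2}\begin{pmatrix}s_j(s_j+2)&s_j\\ s_j&1+2s_j\end{pmatrix},$$
and let $\bar g_j(\omega)$ be its second marginal. Let $\Omega_j$ have the conditional law of $\omega$ given $u=u_j^*$. This law is normal with mean $u_j^*/(s_j+2)$ and variance $2/(s_j+2)$. Finally, put
$$\rho_\alpha(\omega)=\frac1{\varphi(\omega)}\left[\int_{u_2^*}^\infty g_2(u,\omega)\,du+\frac p{1-p}\,\bar g_2(\omega+\alpha)\right],$$
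$$B_1=\beta_1-\gamma_E-\mathbb E\log\frac{g_1(u_1^*,\Omega_1)}{\varphi(\Omega_1)},\qquad B_2=1-\beta_2+\sup_{\alpha\ge0}\mathbb E\log\rho_\alpha(\Omega_2).$$

**Theorem 1.** For all $\epsilon,\delta>0$ with $\epsilon+\delta<1$,
$$\log M_{\rm BF}(n)=nC-\sqrt n\,D+\tfrac12\log n+B_1+B_2+o(1).$$

The proof is in Sections VI and VII. For $n_t=1$, this gives the optimal code size of the Gaussian wiretap channel.

The parameter $p$ is the probability with which the optimal scheme sends its message without protection, and $\alpha$ sets the power of those transmissions. When $\delta$ is small enough for the given $\epsilon$, we can take $p=0$, and then neither $D$ nor $B_2$ involves an optimization.

### B. Optimality of Beamforming

Let $\mathbf S=\lambda_{\max}(I+PH_e^\dagger H_e)-(I+Phh^\dagger)$, let $\mathbf S^+$ be its pseudoinverse, and put
$$\Gamma_{\rm tilt}=\frac{s_1P\,h^\dagger\mathbf S^+h}{1+s_1}\left(\sum_{j=1}^2\frac{q_j}{(1+s_j)^2\sigma_j}\right)^2 .$$

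**Theorem 2.** We have
$$\Gamma_{\rm tilt}-o(1)\le\log\frac{M^*(n)}{M_{\rm BF}(n)}\le O(1).$$
If $h$ is an eigenvector of $H_e^\dagger H_e$, then $M^*(n)=M_{\rm BF}(n)$ for every $n$. If it is not, and $\delta\le1/2$, then $\Gamma_{\rm tilt}>0$.

The upper bound is proved in Section V and the remaining assertions in Section VI-C.

### C. Example

Take $P=1$, $h=(2,0)^{\rm T}$, $H_e=(1\ \ 1)$ and $\epsilon=\delta=10^{-3}$. Then $s_1\approx2.986$, $s_2\approx0.130$, $p=0$ and $\Gamma_{\rm tilt}\approx2.73$. For large $n$, turning the beam through an angle of order $n^{-1/2}$ gives at least 15 times as many messages as any code along $\psi$.

## V. Upper Bound Derivation

### A. A Strictly Degraded Channel

For $G\succeq0$, let
$$G^\flat=G-\frac{PG\psi\psi^\dagger G}{1+P\psi^\dagger G\psi}\succeq0.$$
Completing the square gives
$$v^\dagger Gv=\max_{t\in\mathbb C}\left[(v+t\psi)^\dagger G^\flat(v+t\psi)-|t|^2/P\right].\tag{2}$$
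At the maximum, $v+t\psi=(I+P\psi\psi^\dagger G)v$, which is nonzero if $v\neq0$.

Put $G_2=H_e^\dagger H_e$, $\Pi=I-\psi\psi^\dagger$ and $\nu=P^{-1}[(1+s_2)^{-1}-(1+s_1)^{-1}]>0$. By the eigenvector equation, the matrix $G_2^\flat+\nu I-(hh^\dagger)^\flat$ annihilates $\psi$. It has at most one eigenvalue below $\nu$, so it dominates $\nu\Pi$. Therefore
$$G_1=hh^\dagger+G_2^\flat+\nu I-(hh^\dagger)^\flat-\tfrac\nu2\Pi$$
satisfies $G_1\succeq hh^\dagger$, $G_1\psi=hh^\dagger\psi$ and $G_1^\flat-G_2^\flat=\nu I-\frac\nu2\Pi\succ0$. By (2), $G_1\succ G_2$.

For an upper bound we may thus use the outputs $Y_j=A_jX+N_j$, where $A_j^\dagger A_j=G_j$. Couple them so that $Y_2$ is a Gaussian degradation of $Y_1$. The noises then have cross-covariance of norm at most $1-\theta$ for some $\theta>0$.

Let $Q_j$ be the law with independent columns $\mathcal{CN}(0,\Sigma_j)$, where $\Sigma_j=I+PA_j\psi\psi^\dagger A_j^\dagger$. The degradation maps $Q_1$ to $Q_2$. Define
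$$i_j(x;y)=\log\frac{dP_{Y_j|X=x}}{dQ_j}(y),\qquad \ell_j(m,y)=\int e^{i_j(x';y)}P(dx'|m),\qquad r_j=\frac1M\sum_m\ell_j(m,\cdot).$$
Given $(m,x)$, we regard these as functions of the noise $z$. We also put
$$f_j(z)=\ell_je^{-i_j}=\int e^{2\langle z,A_j(x'-x)\rangle-|A_j(x'-x)|^2}P(dx'|m).$$
The functions $\log f_j$, $\log \ell_j+|z|^2$ and $\log r_j+|z|^2$ are convex, and $f_2=\mathbb E[f_1\mid N_2]$.

Let $\kappa=nP-|\psi^\dagger x|^2$. The conditional mean of $i_j$ is
$$\mu_j=n\log(1+s_j)+\operatorname{tr}G_j^\flat(xx^\dagger-nP\psi\psi^\dagger),$$
so that
$$\mu_1-\mu_2\le nC-\nu\kappa/2.\tag{3}$$
The conditional variance is affine in $xx^\dagger$ and equals $n\sigma_j^2(1+O(\sqrt{\kappa/n}))$. A unitary change of the time coordinates gives all columns of $x$ the same norm. Hence $i_j$ is a sum of $n$ independent terms with bounded fourth moments.

### B. A Common Threshold

For a function $\Delta$ of the noise and a unit vector $\mathbf e$, put $\Delta^*(z)=\sup_{|a|\le1}\Delta(z+a\mathbf e)^+$. Call $\Delta$ *tame* if $\mathbb E\Delta^*(N)^4\le c$, uniformly in $m,x,\mathbf e$. We allow $\Delta$ to depend on independent auxiliary variables.

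**Lemma 2.** Let $F>0$ be integrable, with $\log F+|z|^2$ convex, and put $[F]_a=a^{-1}\log\mathbb EF^a$. For fixed $a\in(0,1]$, the function $\log F-[F]_a$ is tame. If $N,N'$ are as in Fact 1 with $\rho=1-\theta$, then $[F]_{\theta/2}-\log\mathbb E[F(N)\mid N']$ is tame.

*Proof.* Markov's inequality gives an exponential upper tail for $\log F-[F]_a$. By convexity, the supremum on a segment exceeds the larger endpoint value by at most 1. A unit shift of Gaussian measure has a density with bounded second moment. This proves the first assertion.

For the second, normalize $[F]_{\theta/2}=0$ and let $H=\mathbb E[F^{1/2}\mid N']$. Fact 1 gives $1=\mathbb E[F^{1/2}/H]\ge\|1/H\|_\theta$. Cauchy–Schwarz, applied to the two conditional Gaussian laws, gives
$$H(z)^2\le c\,\mathbb E[F\mid N'=z+a\mathbf e]\qquad(|a|\le1).$$
These two bounds prove the assertion. ∎

**Lemma 3.** If $\kappa\le n^{3/4}$ and $\Delta\ge0$, then for every $\tau$,
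$$\Pr\{|i_j-\tau|\le\Delta\mid m,x\}\le cn^{-1/2}\|\Delta^*\|_2+e^{-n/c},$$
where $\mathbf e$ is the direction of $\Sigma_j^{-1}A_jx$.

*Proof.* The derivative of $i_j$ along $\mathbf e$ is $2|\Sigma_j^{-1}A_jx|-2\langle(I-\Sigma_j^{-1})\mathbf e,z\rangle$. It is at least $\sqrt n/c$ on a half-space of probability at least $1-e^{-n/c}$.

Cut each line parallel to $\mathbf e$ into unit intervals. Within one interval and that half-space, the event has length at most $cn^{-1/2}\inf\Delta^*$. The Gaussian density on the interval is at most $e^{2|\langle z,\mathbf e\rangle|}$ times its value at any point $z$ of the interval. Sum over the intervals and apply Cauchy–Schwarz. ∎

### C. A Bound for Each Codeword

Put $\lambda=d_1/d_2$, $J^*=\epsilon+\lambda\delta$ and
$$J(t)=\Phi((t-D)/\sigma_1)+\lambda\Phi(-t/\sigma_2).$$
Optimality in (1) gives $\epsilon'+\lambda\delta'\le\lambda$, with equality if $p>0$. Hence $J(u_2^*)=J^*\le\lambda=J(-\infty)$. Also $J'(u_2^*)=0$.

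Since $\sigma_1>\sigma_2$, the sign of $J'$ is that of a quadratic with positive leading coefficient. Therefore $u_2^*$ is the larger of two distinct roots. It follows that $J\ge J^*$ and $J''(u_2^*)>0$, and that equality is possible only at $u_2^*$ and $-\infty$.

The same argument can be run at $p=0$ whenever the derivative in (1) is nonnegative there. It shows that $p=0$ is then a minimizer, since a smaller value at another $p$ would give $J^*>(1-p)\inf J+p\lambda$.

Write
$$\log M=nC-\sqrt nD+\tfrac12\log n+k,\qquad k\ge-\log n.$$

**Proposition 1.** Let $R>0$ satisfy $\int R\,dQ_1\le1$. Let $\tau$ and $\xi\ge0$ be functions of $(m,x)$ such that
$$\log f_1-\log R+\tau+\xi\quad\text{and}\quad\log r_2-\log f_2-\tau$$
are tame. Define
$$\epsilon(m,x)=\Pr\{\ell_1\le MR/\sqrt n\mid m,x\},$$
$$\delta(m,x)=\Pr\{i_2>\tau,\ \log(\ell_2/r_2)>\mathsf E\mid m,x\}.$$
There is $t=t(m,x)\in[-\infty,\infty]$, not depending on $k$, such that
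$$\begin{aligned}\epsilon(m,x)&\ge\Phi\left(\frac{t-D+(k+\xi+\nu\kappa/6)/\sqrt n}{\sigma_1}\right)-\frac c{\sqrt n},\\ \delta(m,x)&\ge\Phi(-t/\sigma_2)-\frac c{\sqrt n}.\end{aligned}\tag{4}$$
When $t$ is finite, $\tau=\mu_2+\sqrt nt-\nu\kappa/6$. For large fixed $K$ and $t\le-K$,
$$\epsilon(m,x)+\lambda\delta(m,x)\ge J^*-(c/K+o(1))/\sqrt n.\tag{5}$$

*Proof.* Suppose $\kappa>n^{3/4}$. Take $t=-\infty$ if $\tau\le\mu_2-\nu\kappa/4$, and $t=+\infty$ otherwise. By (3) and fourth moments, $\delta(m,x)\ge1-c/n$ in the first case and $\epsilon(m,x)\ge1-c/n$ in the second.

Now suppose $\kappa\le n^{3/4}$, and define $t$ by the stated relation. Lemma 3 shows that, up to $c/\sqrt n$, the two probabilities are at least
$$\Pr\{i_1\le\tau+\xi+\log M-\tfrac12\log n\}\quad\text{and}\quad\Pr\{i_2>\tau\}.$$
Apply the Berry–Esseen bound and (3). Each Gaussian argument has a spare term $\nu\kappa/(6\sqrt n)$, which absorbs the change of variance. Indeed, for fixed $c'>0$ and $|v|\le c\sqrt{\kappa/n}$,
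$$\frac{y+c'\kappa/\sqrt n}{1+v}\ge y-\min\{cy^2/\sqrt n,\ |y|/2\},$$
and this displacement lowers $\Phi(y)$ by at most $c/\sqrt n$. This proves (4).

A tame function exceeds $n^{1/4}$ with probability $O(1/n)$. Thus, up to $O(1/n)$,
$$\epsilon(m,x)\ge\Pr\{i_1-\mu_1\le\sqrt n(t-D-1)\},$$
$$1-\delta(m,x)\le\Pr\{i_2-\mu_2\le\sqrt n(t+1)\}.$$
For $t\le-K$, the nonuniform Berry–Esseen errors are at most $c/(K\sqrt n)$. For large $K$, the first Gaussian tail exceeds $\lambda$ times the second, because $\sigma_1>\sigma_2$. This proves (5). ∎

Disjointness of the decoding regions gives $\mathbb E\epsilon(W,X)\le\epsilon+n^{-1/2}$. The leakage equals $\mathbb E(1-r_2/\ell_2)^+$, so $\mathbb E\delta(W,X)\le\delta$. Therefore
$$\mathbb E\left[J(t)-J^*+\Phi\left(\frac{t-D+(k+\xi+\nu\kappa/6)/\sqrt n}{\sigma_1}\right)-\Phi\left(\frac{t-D}{\sigma_1}\right)\right]\le\frac c{\sqrt n}.\tag{6}$$

By Lemma 2, we can take $R=\mathbb E[r_2(Y_2)\mid Y_1]$, $\tau=[r_2]_{\theta/2}-[f_1]_{\theta/2}$ and $\xi=0$. Suppose $k\ge0$. By (4), the mean of $\Phi((t-D)/\sigma_1)+\Phi(-t/\sigma_2)$ is at most $\epsilon+\delta+o(1)$. This function tends to 1 as $|t|\to\infty$, so $t$ lies in a fixed interval with probability bounded below. Now (6) gives $k\le c$. Together with Section VI, this proves the upper bound in Theorem 2.

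## VI. Achievability Derivation

### A. The Scalar Channel

Normalize the scalar channel as $Y_j=\sqrt{s_j}X+N_j$ with $|X|^2\le n$. Then $\kappa=n-|X|^2$ and $\mathbf e=X/|X|$. Put
$$u_j=\frac{i_j-n\log(1+s_j)}{\sqrt n},\qquad\omega_j=\frac{|Y_j|^2/(1+s_j)-n}{\sqrt n}.$$
Let $T_j=\langle N_j,\mathbf e\rangle$ and $Z_j=(|N_j|^2-n)/\sqrt n$. When $\kappa=0$,
$$\omega_j=\frac{2\sqrt{s_j}T_j+Z_j}{1+s_j},\qquad u_j=\omega_j-Z_j=2\sqrt{s_j}T_j-s_j\omega_j.\tag{7}$$
For bounded $\kappa$, these identities hold up to $o_P(1)$.

The variable $T_j$ is normal, and $|N_j|^2-T_j^2$ is an independent gamma variable. By Stirling's formula, when $\kappa=0$ the density $g_{j,n}$ of $(u_j,\omega_j)$ is bounded, and $g_{j,n}/g_j\to1$ uniformly for $|u|,|\omega|\le n^{1/7}$. In the same sense, the density $\varphi_n$ of $\omega_j$ under $Q_j$ is asymptotic to $\varphi$.

The third cumulant of a summand of $i_j$ is $-2s_j^2(s_j+3)/(1+s_j)^3$. For bounded $\kappa$ and $v\to u_j^*$, the Edgeworth expansion gives
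$$\Pr\{u_j\le v\mid x\}=\Phi(v/\sigma_j)+\frac{d_j}{\sqrt n}\left(\frac{s_j\kappa}{1+s_j}-\beta_j+o(1)\right).\tag{8}$$

If $\bar X$ is uniform on the sphere $|x|^2=n$ and $y$ is fixed, a change of measure shows that $i_j(\bar X;y)$ has density
$$\frac{e^{-i}}{\sqrt n}\,\frac{g_{j,n}(u,\omega_j(y))}{\varphi_n(\omega_j(y))}\quad\text{at }i=n\log(1+s_j)+\sqrt nu.\tag{9}$$

### B. Proof of the Lower Bound in Theorem 1

Fix $\alpha\ge0$. Give each message $L$ independent uniform codewords on the sphere $|x|^2=n$, where
$$\log L=n\log(1+s_2)+\sqrt nu_2^*+O(1),$$
$$\tau:=\log(ML)-\tfrac12\log n=n\log(1+s_1)+\sqrt nu_1^*+O(1).$$
Also give each message $L'$ auxiliary codewords, uniform on the sphere $|x|^2=n-\alpha\sqrt n(1+s_2)/s_2$. Choose the rate of the whole auxiliary codebook strictly between $\max\{C,\log(1+s_2)\}$ and $\log(1+s_1)$.

With probability $p$ the encoder sends a random auxiliary codeword of the message. Otherwise it sends a random ordinary one. Below we discard outputs with $|\omega_j|>\log n$, at a cost of $o(n^{-1/2})$.

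*Error probability.* The decoder first applies a threshold test to the auxiliary codebook. Because of the rate gap, Chebyshev's inequality and the union bound make both kinds of mistake $o(n^{-1/2})$. If nothing is found, it decodes the ordinary codebook by maximum likelihood.

By (9), when $|i_1-\tau|\le\log n$, the expected number of better codewords is
$$(1+o(1))\,e^{\tau-i_1}g_1(u_1^*,\omega_1)/\varphi(\omega_1).$$
For larger $i_1$ it is $O(1/n)$. Since $\int_{\mathbb R}(1-e^{-ae^{-v}}-1_{v\le0})\,dv=\log a+\gamma_E$, the mean error probability on ordinary transmissions is at most
$$\Pr\{i_1\le\tau\}+\frac{d_1}{\sqrt n}\left(\gamma_E+\mathbb E\log\frac{g_1(u_1^*,\Omega_1)}{\varphi(\Omega_1)}+o(1)\right).\tag{10}$$

*Leakage.* Let $\bar r,\bar r'$ be the $Q_2$-densities of the outputs of the two spherical ensembles. Both full codebooks have rates above $\log(1+s_2)$. The soft-covering bound [8], [26] and Chebyshev's inequality therefore place $r_2$ within mean $L^1$ distance $o(n^{-1/2})$ of $(1-p)\bar r+p\bar r'$. The mean leakage is thus at most
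$$p+(1-p)\,\mathbb E\int\Big(\sum_{l\le L}\Xi_l-\bar r-\frac p{1-p}\bar r'\Big)^+dQ_2+o(n^{-1/2}),$$
where $\Xi_l=e^{i_2(X_l;y)}/L$ for the ordinary codewords $X_l$ of one message.

Fix small $\zeta,\eta>0$. Let $S$ be the sum of the terms $\Xi_l\le\zeta$, and let $n_+$ be the number of other terms. By (9), for large $n$,
$$\bar r+\frac p{1-p}\bar r'-\mathbb ES\ge(1-\eta)\rho_\alpha,\qquad\operatorname{Var}S\le\frac{2\zeta g_2(u_2^*,\omega)}{\sqrt n\,\varphi(\omega)},\qquad\mathbb En_+\le\frac c{\zeta\sqrt n}.$$
With $\rho'=(1-2\eta)\rho_\alpha$, the integrand is at most
$$\sum_l(\Xi_l-\rho')^++\rho'\binom{n_+}2+\frac{(S-\mathbb ES)^2}{4\eta\rho_\alpha}.$$
The second term contributes $O(1/n)$. The third contributes at most $c\zeta/(\eta\sqrt n)$, because the normal Mills ratio gives $g_2(u_2^*,\omega)/(\varphi\rho_\alpha)\le c(1+|\omega|)$. The first contributes $\Pr\{i_2>\log L+\log\rho'(\omega_2)+\mathsf E\}$.

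Letting $\zeta\to0$ and then $\eta\to0$, we bound the mean integral by
$$\Pr\{i_2>\log L\}-\frac{d_2}{\sqrt n}\big(1+\mathbb E\log\rho_\alpha(\Omega_2)-o(1)\big).\tag{11}$$

*Choice of a code.* Fix $a>0$, choose $\alpha$ nearly optimal, and take
$$\tau=n\log(1+s_1)+\sqrt nu_1^*+B_1-a,$$
$$\log L=n\log(1+s_2)+\sqrt nu_2^*-B_2+a.$$
By (8), (10) and (11), both constraints hold on average with a margin of order $n^{-1/2}$.

Changing one codeword changes the leakage by at most $2/(ML)$ or $2/(ML')$. By the bounded differences inequality, the leakage is at most $\delta$ outside an event of probability $o(1/n)$. Some code outside that event also has error probability at most $\epsilon$. Let $a\to0$. ∎

### C. Completion of the Proof of Theorem 2

The preceding estimates are locally uniform in $(s_1,s_2)$ for fixed $p$. Apply them to the beam proportional to $\psi+v/\sqrt n$, where $\psi^\dagger v=0$. The leading term $nC$ decreases by $v^\dagger\mathbf Sv/(1+s_1)+o(1)$. Both quantities $\log(1+s_j)$ change by
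$$\frac{2P\operatorname{Re}(v^\dagger hh^\dagger\psi)}{(1+s_1)\sqrt n}+O(1/n).$$
Also $d\sigma_j/d\log(1+s_j)=1/((1+s_j)^2\sigma_j)$.

The matrix $\mathbf S$ is positive semidefinite. Its kernel is $\mathbb C\psi$, since it is a positive definite matrix minus one of rank one. Maximizing the resulting quadratic in $v$ gives the gain $\Gamma_{\rm tilt}$. Theorem 1 now yields the lower bound in Theorem 2.

The eigenvector equation shows that $\psi$ is parallel to $h$ exactly when $h$ is an eigenvector of $H_e^\dagger H_e$. In that case, replace $X$ by $\psi\psi^\dagger X$. The receiver's output is unchanged. The new eavesdropper output is equivalent to the projection of the old one onto $H_e\psi$. Hence $M^*=M_{\rm BF}$.

Otherwise $h^\dagger\mathbf S^+h>0$. If $\delta\le1/2$, then $q_2\ge0$ and $q_1+q_2>0$. In the sum defining $\Gamma_{\rm tilt}$, $q_2$ has the larger coefficient, so the sum is positive. ∎

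## VII. Exact Converse Derivation

We now prove the upper bound in Theorem 1. Take optimal scalar codes. By Sections V and VI-B, $k=O(1)$. It suffices to bound every limit point of $k$, so we pass freely to subsequences on which the tight variables below converge jointly in law.

### A. The Structure of Optimal Codes

Insert a third output $Y_0$, with $s_2<s_0<s_1$, in the degraded chain $Y_1\to Y_0\to Y_2$. Choose $\theta$ small enough for all three pairs of noises. Put
$$a^-=[f_1]_{\theta/4},\quad a=[f_0]_{\theta/2},\quad b=[r_2]_{\theta/4},\quad b_0=[r_0]_{\theta/4}.$$
Jensen's inequality gives $a^-\le[f_1]_{\theta/2}\le a$.

Let $H_j=\mathbb E[\sqrt{r_j}\mid Y_1]$. By Fact 1 applied to the reference measures, there is a fixed $\varrho>1$ for which
$$R_0=\tfrac13(H_2^2+H_2^{2\varrho}+H_0^2)$$
has $Q_1$-integral at most 1. By Lemma 2, Proposition 1 applies to $R_0$ with
$$\tau=b-a,\qquad\xi=a-a^-+\max\{b,\varrho b,b_0\}-b.$$

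By (6), the limit law of $t$ is supported on $\{u_2^*,-\infty\}$. By (4) and the two constraints, the mass at $-\infty$ is exactly $p$. On the event $|t-u_2^*|\le1$, (6) also shows that $\kappa$, $\xi$ and $n^{1/4}(t-u_2^*)$ are tight. So is $b$: we have $(\varrho-1)b\le\xi$, the function $\log r_2-b$ is tame, and $\Pr\{r_2<\zeta\}\le\zeta$.

Define the good set
$$\mathcal G=\{(m,x):\ \kappa,\ \xi,\ |b|,\ n^{1/4}|t-u_2^*|\le K\}.$$
Then $\Pr(\mathcal G)\to1-p-\pi_K$, where $\pi_K\to0$ as $K\to\infty$. Write $P_{\mathcal G}$ for probability conditioned on $\mathcal G$. Until Section VII-F, constants may depend on $K$.

The event $i_2>\tau+n^{1/4}$ has probability tending to $\delta$, and $\ell_2/r_2\to\infty$ in probability on it. It therefore uses up the permitted leakage. Also $\Pr\{|i_2-\tau|\le2n^{1/4}\}\to0$. Consequently, whp,
$$\ell_2\le2r_2\iff i_2<\tau-2n^{1/4},\tag{12}$$
and on this event $\ell_2\le(1+o_P(1))r_2$.

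Let $\ell_1^{\mathcal G}$ be the contribution of $\mathcal G$ to $\ell_1$, and put
$$F=e^{-a-i_1}\ell_1^{\mathcal G}=e^{-a}f_1\Pr(\mathcal G\mid W,Y_1).$$
The function $\log F$ is convex in the noise.

Under $P_{\mathcal G}$, both $\log f_1-a$ and $\log F$ have uniformly exponential tails. The upper tails follow from Markov's inequality. Since $[f_1]_{\theta/2}-[f_1]_{\theta/4}\le K$, the Paley–Zygmund inequality gives $\Pr\{\log f_1-a\ge-c\mid m,x\}\ge1/c$. The conditional distribution function of $\log f_1$ is log-concave by Fact 3, so these two bounds force an exponential lower tail. Finally, $P_{\mathcal G}\{\Pr(\mathcal G\mid W,Y_1)<\zeta\}\le c\zeta$.

### B. Asymptotic Independence

For $v\in\mathbb R^2$, put $N^v=(1+v_1/\sqrt n)N+v_2\mathbf e$. Its likelihood ratio with respect to $N$ is, up to $o(1)$ in $L^1$,
$$L_v=\exp(2v_1Z+2v_2T-2v_1^2-v_2^2).$$
In particular, the laws of $N^v$ and $N$ are mutually contiguous.

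We use the following asymptotic form of Basu's theorem. If a bounded statistic has the same limiting mean under $N^v$ as under $N$, for all $v$ in a nonempty open set, then its limiting conditional mean given $(u,\omega)$ is constant. This follows from (7) and uniqueness of Laplace transforms.

Write $\mathcal U_\vartheta$ for the Ornstein–Uhlenbeck operator of $Q_j$. It corresponds to the step
$$Y'=e^{-\vartheta}Y+\sqrt{(1+s_j)(1-e^{-2\vartheta})}\,N',\tag{13}$$
with $N'$ standard. Let $\hat r$ be the density of the direction $Y_2/|Y_2|$ under $P_{\mathcal G}$, relative to the uniform law.

**Lemma 4.** Under $P_{\mathcal G}$ the following hold.

(a) The contribution $\tilde F$ to $F$ of codewords within distance $\log n$ of $X$ satisfies $\tilde F/F\to1$ in probability.

(b) Each of $F$ and $\hat r$ is asymptotically independent of $(u_j,\omega_j)$, for $j=1,2$.

(c) The $Q_2$-density of $Y_2$ is $\hat r\,\bar g_2(\omega_2)/\varphi(\omega_2)+o(1)$ in $L^1$. In the limit, every tight function of $Y_2$ is conditionally independent of $u_2$ given $\omega_2$.

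Moreover, $\hat r(Y')-\hat r(Y)\to0$ in probability when $Y\sim Q_2$ and $\vartheta\to0$.

*Proof.* Let $j(x')$ be the logarithm of the density of the posterior given $(W,Y_1)$ with respect to the posterior given $(W,Y_0)$. Then $j(X)=\log(f_0/f_1)$. It is tight on $\mathcal G$, by Lemma 2, the lower tail of $\log f_1-a$, and $\mathbb Ee^{-j(X)}\le1$.

Draw $X'$ from the first posterior and $X''$ from the second. Given $(W,X,X'',Y_0)$, the difference $j(X)-j(X'')$ is normal with mean $(s_1-s_0)|X-X''|^2$ and variance twice that mean. For fixed $l$,
$$\Pr\{|X-X'|>l',\ |j(X)|\le l,\ |j(X')|\le l\}\le e^l\Pr\{|X-X''|>l',\ j(X)-j(X'')\le2l\},$$
which tends to zero uniformly as $l'\to\infty$. The variables $X,X'$ are exchangeable given $(W,Y_1,Y_0)$. Hence $X'-X=O_P(1)$ when both are good. This proves (a).

On that event, the bounds on $\kappa$ give $\langle X'-X,\mathbf e\rangle=o_P(1)$. Also,
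$$2\sqrt{s_1}\langle N_1,X'-X\rangle-s_1|X'-X|^2$$
is the difference of the values of $\log f_1$ for $X$ and $X'$. Since $a=b-\tau$ varies by $O(n^{1/4})$ on $\mathcal G$, we get $\langle N_1,X'-X\rangle=O_P(n^{1/4})$.

The ratio $F(N_1^v)/F(N_1)$ is the mean of $e^{2\sqrt{s_1}\langle N_1^v-N_1,X'-X\rangle}$ under the posterior restricted to $\mathcal G$. It is therefore at least $1-o_P(1)$. The inverse of $N\mapsto N^v$ has the same form, so contiguity gives the opposite bound. Basu's argument shows that $F$ is asymptotically independent of $(u_1,\omega_1)$.

Next, $b_0\le2K$ on $\mathcal G$, so the $Q_0$-densities of $Y_0$ under $P_{\mathcal G}$ are uniformly integrable. After rescaling, the density of $Y_2$ is obtained from that of $Y_0$ by applying $\mathcal U_{\vartheta_0}$, for a fixed $\vartheta_0>0$. It is thus uniformly approximable in $L^1$ by $\mathcal U_{\vartheta_0}$ applied to bounded functions. These approximants are bounded and Lipschitz, and
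$$\|(\mathcal U_\vartheta-I)\mathcal U_{\vartheta_0}\|_{2\to2}\le\vartheta/\vartheta_0.$$
So, as $\vartheta\to0$, the step (13) changes the law of $Y_2$ by $o(1)$ in total variation. It also changes the value of its density by $o(1)$ in $Q_2$-probability.

If $v_2<\sqrt{s_2}v_1$, replacing $N_2$ by $N_2^v$ lowers the signal-to-noise ratio by order $n^{-1/2}$. Up to $o(1)$ in total variation, this is a step (13) followed by a dilation by $1+O(n^{-1/2})$. The law of the direction is therefore unchanged up to $o(1)$.

Apply Basu's argument to arbitrary sequences of sets of directions. It shows that $\hat r$ is asymptotically independent of $(u_2,\omega_2)$. It also shows that conditioning $\omega_2$ to lie in an interval $I$ changes the law of the direction by $o(1)$ in total variation. Points with the same direction and with $\omega_2\in I$ are at distance $O(|I|)$. The Lipschitz approximation now gives the factorization in (c), and with it the final assertion of the lemma.

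Dilation preserves the factorization. For a tight function of $Y_2$ with limit $S$, and bounded continuous $\Psi$, we therefore have
$$\mathbb E[\Psi(S,\omega)L_v]=\mathbb E\big[\Psi(S,\omega)\,\mathbb E(L_v\mid\omega)\big]$$
on an open set of $v$. Uniqueness of Laplace transforms completes (c).

Finally, given $(W,X,N_1)$, the pair $(T_2,Z_2)$ is a fixed linear function of $(T_1,Z_1)$ plus a term with a fixed limiting Gaussian law. The same holds with the indices exchanged. This completes (b). ∎

The limit of $\log\hat r$ is integrable. For its upper tail use (c) and the tameness of $\log r_2-b$; for its lower tail use $P_{\mathcal G}\{\hat r<\zeta\}\le\zeta$. Let $m_0$ be the mean of the limit of $\log F+b-\log\hat r$. This number depends on the codes, but it will cancel.

### C. The Eavesdropper's Output Density

Under the unconditioned law, every vague limit of $\omega_2$ is a mixture of the densities $\bar g_2(\cdot+\alpha)$, where $\alpha\geq0$ is the limit of $s_2\kappa/((1+s_2)\sqrt n)$. The mass at $\alpha=0$ is at least $1-p$. Hence the limiting density is at most
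$$\bar g_\mu(\omega)=(1-p)\bar g_2(\omega)+p\int\bar g_2(\omega+\alpha)\,\mu(d\alpha)$$
for some probability measure $\mu$ on $[0,\infty)$. Put $\rho_\mu=\int\rho_\alpha\,\mu(d\alpha)$.

**Lemma 5.** Let $(u,\omega,\mathsf r,\mathsf l)$ be a limit of $(u_2,\omega_2,r_2/\hat r,\ell_2/\hat r)$ under $P_{\mathcal G}$, allowing $\mathsf l=\infty$. On $u<u_2^*$ we have $\mathsf l\le\mathsf r$ and
$$\mathbb E[\mathsf r-\mathsf l\mid u,\omega]\le\frac1{\varphi(\omega)}\left[\bar g_\mu(\omega)-(1-p-\pi_K)\int_{-\infty}^ug_2(u',\omega)\,du'\right].\tag{14}$$
Also, $\mathbb E\log\rho_\mu(\Omega_2)\le\sup_{\alpha\geq0}\mathbb E\log\rho_\alpha(\Omega_2)$.

*Proof.* The inequality $\mathsf l\le\mathsf r$ follows from (12). Lemma 4(c) and Fatou's lemma give $\mathbb E[\mathsf r\mid u,\omega]\le\bar g_\mu/\varphi$.

To bound $\mathsf l$ from below, fix $y<u_2^*$, $\eta>0$ and a bounded interval $I$. Put $\varphi(I)=\int_I\varphi$. For $l\ge0$, let
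$$I_l=(y-(l+1)\eta,\ y-l\eta]\times I,\qquad w_l=\frac{\varphi(\omega)}{\eta g_2(u,\omega)}1_{I_l}.$$
Weight $P_{\mathcal G}$ by $w_l(u_2,\omega_2)$, and let $\Lambda_l$ be the resulting density of $(W,Y_2)$ relative to $P_W\times Q_2$. Then $\int\Lambda_l\to\varphi(I)$ and
$$\ell_2\ge\Pr(\mathcal G)\sum_l\eta\Big(\inf_{I_l}\frac{g_2}\varphi\Big)\Lambda_l.\tag{15}$$

By (7), the step (13) with $\vartheta=l\eta/(2s_2\sqrt n)$ sends $(u_2,\omega_2)$ to $(u_2-l\eta,\omega_2)+o_P(1)$. Given the codeword, the new output has likelihood ratio asymptotic to $g_2(u+l\eta,\omega)/g_2(u,\omega)$. Hence $\Lambda_l=\mathcal U_\vartheta\Lambda_0+o(1)$ in $L^1$.

The densities $\Lambda_0$ are uniformly integrable, because $\Lambda_0\le c\ell_2$ and $\ell_2$ is tight on $\mathcal G\cap\{u_2\le y\}$. Put $\bar\Lambda=\min(\Lambda_0,K')$. The operator $\mathcal U_{\vartheta/2}$ is self-adjoint, and its step changes $\hat r$ and $1_I(\omega_2)$ by $o_P(1)$. Thus, for $\zeta>0$,
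$$\int\frac{\bar\Lambda\,\mathcal U_\vartheta\bar\Lambda}{\hat r+\zeta}=\int\frac{(\mathcal U_{\vartheta/2}\bar\Lambda)^2}{\hat r+\zeta}+o(1)\ge\frac{(\int\bar\Lambda)^2}{(1+\zeta)\varphi(I)}-o(1),$$
by Cauchy–Schwarz.

Use these bounded minorants in finitely many terms of (15). Let $n\to\infty$, then $K'\to\infty$ and $\zeta\to0$. We obtain
$$\frac{\mathbb E[w_0\mathsf l]}{\mathbb Ew_0}\ge(1-p-\pi_K)\sum_l\eta\inf_{I_l}\frac{g_2}\varphi.$$
Shrinking the rectangles proves (14).

For the last assertion, assume $p>0$. Maximize $\mathbb E\log\rho_\mu(\Omega_2)$, allowing the mixing measure in the auxiliary term to have mass at most one. A maximizer exists by vague compactness, and it has mass one by monotonicity. The first-order condition says that it is supported on the maximizers of
$$\alpha\mapsto\int\frac{g_2(u_2^*,\omega)}{\varphi(\omega)\rho_\mu(\omega)}\,\bar g_2(\omega+\alpha)\,d\omega,\qquad\alpha\ge0.$$
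The denominator is a mixture of translates of the Gaussian function in the numerator. The fraction is therefore log-concave. It is integrable because $\bar g_2$ has the larger variance. Its Gaussian convolution is log-concave, analytic and nonconstant, so it has a single maximizer on $[0,\infty)$. Thus the optimal $\mu$ is a point mass. ∎

### D. Crossing a Threshold

Let $P_j^*$ be $P_{\mathcal G}$ conditioned on
$$u_j^*-2\eta_n<u_j<u_j^*-\eta_n.$$
By a diagonal choice, let $\eta_n\to0$ so slowly that all limits used below for fixed $\eta$ remain valid. Under $P_j^*$, each of $F,b,\hat r$ then has its original limit law, and $\omega_j$ converges in law to $\Omega_j$. For a function of the noise, put
$$\bar\Delta=\sup_{0\le v\le\sqrt{\eta_n}}\Delta(N_j+v\mathbf e).$$

**Lemma 6.** Let $\tau_j(m,x)=n\log(1+s_j)+\sqrt nu_j^*+O(n^{1/4})$ on $\mathcal G$, and let $\Delta$ be tame there. Suppose that under $P_j^*$ we have $\bar\Delta\le\Gamma_n+o_P(1)$, where $\Gamma_n$ converges in law to an integrable $\Gamma$. Then, for either sign,
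$$\limsup\ \pm\sqrt n\,\big[P_{\mathcal G}\{i_j\pm\Delta>\tau_j\}-P_{\mathcal G}\{i_j>\tau_j\}\big]\le d_j\mathbb E\Gamma.$$

*Proof.* Truncate $\Delta$ to $[-l,l]$. The lower truncation only increases the left side. By Lemma 3 applied to $\Delta1_{\Delta>l}$, the upper truncation costs at most $c/l$.

Condition on $(W,X)$, the auxiliary variables and the noise orthogonal to $\mathbf e$. The remaining coordinate $T$ has density $\pi^{-1/2}e^{-T^2}$, and $|T|>\log n$ is negligible. Elsewhere $u_j$ has slope $\chi+o(1)$ in $T$, where $\chi=2\sqrt{s_j}/(1+s_j)$.

Let $d$ be the density of $T$ where $i_j=\tau_j$. The two events differ only in the window $|i_j-\tau_j|\le l$. Their signed difference, multiplied by $\sqrt n$, is at most $d/\chi$ times the supremum of the truncated $\Delta$ on that window, plus $o(1)$.

On the same line, the conditioning event of $P_j^*$ has probability $\eta_n(d/\chi+o(1))$. From each of its points, the window lies ahead at distance less than $\sqrt{\eta_n}$. The conditioning event has total probability $\eta_n(d_j+o(1))$. Average over the lines, and let $n$ and then $l$ tend to infinity. ∎

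The proof also shows that the law of the line under $P_j^*$ has bounded density relative to its law under $P_{\mathcal G}$.

We record a consequence. The functions $\log F$ and $\log r_2$ are tight at every fixed shift along $\mathbf e$, by contiguity. They become convex along the line after adding $T^2$. Their suprema and Lipschitz constants on bounded segments are therefore tight, under $P_1^*$ and $P_2^*$ respectively. A conditional expectation of a bounded function under any of our Gaussian couplings is Lipschitz as well.

### E. The Receiver and the Eavesdropper

Write $\operatorname{clip}$ for truncation to $[1/K',K']$. The following bound is proved in Appendix B.

**Lemma 7.** Let $R=w(\omega_1)\mathbb E[H(Y_2)\mid Y_1]$, where $w$ is a fixed Lipschitz function and $w,H$ lie between fixed positive constants. For $d>0$, put $\mathsf V=\mathsf E+\log\operatorname{clip}(d/\mathsf E')$. Then
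$$\Pr\{\hat W=W,\ \mathcal G\}\le\Pr\Big\{\mathcal G,\ \log\frac{\sqrt n\,\ell_1^{\mathcal G}}{MR}>\mathsf V\Big\}+\frac{(d+1/K')\int R\,dQ_1+o(1)}{\sqrt n}.$$

*The receiver.* Choose
$$d=(1-p)d_1,\qquad H=\operatorname{clip}\hat r,\qquad w(\omega)=\frac1{K'}+\frac{g_1(u_1^*,\omega)}{d_1\varphi(\omega)}.$$
Under the reference measures, $\omega_1$ is independent of the direction of $Y_2$. Hence $\int R\,dQ_1\le(1+1/K')^2+o(1)$.

The event in Lemma 7 is $i_1+\Delta_1>\tau_1$, where
$$\tau_1=\tau+\log M-\tfrac12\log n,\qquad\Delta_1=\log F+b-\log R-\mathsf V.$$
This function is tame on $\mathcal G$, and $\bar\Delta_1=\Delta_1+o_P(1)$. Jensen's inequality gives $\log\mathbb E[H\mid Y_1]\ge\mathbb E[\log H\mid Y_1]$. By Lemma 4(b), Lemma 6 therefore applies with
$$\mathbb E\Gamma_1\le m_0-\mathbb E\log\frac{g_1(u_1^*,\Omega_1)}{\varphi(\Omega_1)}-\log(1-p)-1-\gamma_E+o_{K'}(1),\tag{16}$$
where $o_{K'}(1)\to0$ as $K'\to\infty$.

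*The eavesdropper.* Given $(m,y)$, call $x'$ *hidden* if $i_2(x';y)<\tau(m,x')-n^{1/4}$. Let $\ell_{\rm hid}$ be the contribution of hidden codewords to $\ell_2$. Conditioning on $(W,Y_2)$ gives
$$\delta\ge\mathbb E\left[1\{X\text{ is not hidden}\}\frac{(\ell_2-r_2)^+}{\ell_2-\ell_{\rm hid}}\right].\tag{17}$$

Let $\ell_{\rm far}$ be the contribution of hidden codewords at distance more than $\log n$ from $X$. Put $\tilde H=\mathbb E[\min(\tilde F,K')\mid W,X,N_2]$. The nearby codewords show that $\ell_2-\ell_{\rm far}\ge e^{i_2+a}\tilde H$. Hence the fraction in (17) is at least each of
$$\Big(1-\frac{r_2}{\ell_2}\Big)^+,\qquad\Big(1-\frac{(r_2-\ell_{\rm far})^+}{e^{i_2+a}\tilde H}\Big)^+.$$
It follows that
$$\delta\ge\mathbb E[1_{\mathcal G^c}\delta(W,X)]+\Pr\{\mathcal G,\ i_2-\Delta_2>\tau\},\tag{18}$$
where
$$\Delta_2=\mathsf E+\max\Big\{-n^{1/4},\ \min\Big\{\log\frac{r_2}{f_2}-\tau,\ \log\frac{(r_2-\ell_{\rm far})^+}{\tilde H}-b\Big\}\Big\}.$$
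The first entry of the minimum makes $\Delta_2$ tame.

We claim that under $P_2^*$,
$$\inf_{0\le v\le\sqrt{\eta_n}}\ell_{\rm far}(Y_2+v\mathbf e)\ge\ell_2(Y_2)-o_P(1).\tag{19}$$
Draw $X'$ from the posterior given $(W,Y_2)$, and write
$$i_2(X';Y_2+v\mathbf e)-i_2(X';Y_2)=\Xi v-\frac{s_2}{1+s_2}v^2.$$
The posterior mean of the exponential of this expression is $\ell_2(Y_2+v\mathbf e)/\ell_2(Y_2)$.

First hold $\eta_n=\eta$ fixed. By (12) and contiguity, whp $\ell_2\le2r_2$ at the three points $v=-1,0,\eta/2$. The bound at $v=0$ and exchangeability give $i_2(X';Y_2)<\tau(W,X')-2n^{1/4}$ whp. The bound at $v=\eta/2$ gives $\Xi<n^{1/5}$ whp. Thus $X'$ remains hidden for $0\le v\le1$. It is also far from $X$, because nearby codewords have $\Xi$ of order $\sqrt n$. These conclusions persist for slowly decreasing $\eta_n$.

The bound at $v=-1$ shows that codewords with $\Xi<-\eta_n^{-1/4}$ contribute at most
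$$2e^{1-\eta_n^{-1/4}}r_2(Y_2-\mathbf e)=o_P(1)$$
to $\ell_2(Y_2)$. Every other codeword keeps a fraction $1-o(1)$ of its contribution for $0\le v\le\sqrt{\eta_n}$. This proves (19).

By Jensen's inequality and Lemma 4, the limit laws under $P_2^*$ satisfy
$$\mathbb E\log\tilde H\ge\mathbb E\log\min(F,K')>-\infty.$$
To see this, first add a positive constant inside both logarithms, and then let it tend to zero. In particular, $\tilde H$ is bounded away from zero in probability. Now (19) gives, for each $\zeta>0$,
$$\bar\Delta_2\le\mathsf E+\log\hat r-b-\log\tilde H+\log\Big(\frac{(r_2-\ell_2)^+}{\hat r}+\zeta\Big)+o_P(1).$$

Let $u\uparrow u_2^*$ in (14), use Fatou's lemma, and apply Jensen's inequality given $\omega_2$. Lemma 6 then applies with
$$\mathbb E\Gamma_2\le1-m_0+\mathbb E\log\Big[\Big((1-p)\rho_\mu+\pi_K\frac{\bar g_2}\varphi\Big)(\Omega_2)+\zeta\Big]+o_{K'}(1).\tag{20}$$

### F. Proof of the Upper Bound in Theorem 1

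On $\mathcal G$, use (8), $J\ge J^*$ and $s_1>s_2$. Uniformly in $(m,x)$,
$$\Pr\{i_1\le\tau_1\mid m,x\}+\lambda\Pr\{i_2>\tau\mid m,x\}\ge J^*+\frac{d_1}{\sqrt n}(k-\beta_1+\beta_2-o(1)).$$

On $\mathcal G^c$, apply Proposition 1 with $R_0$ and with $\zeta M$ in place of $M$ in the decoding threshold. Disjointness of the decoding regions now costs $\zeta/\sqrt n$. Use (5) where $t\le-K$. The rest of $\mathcal G^c$ has probability $\pi_K+o(1)$, and there we use (4). The error probability on $\mathcal G^c$, plus $\lambda$ times the first term of (18), is thus at least
$$\Pr(\mathcal G^c)J^*-\frac{e_{K,\zeta}+o(1)}{\sqrt n},\qquad e_{K,\zeta}=\zeta+\frac cK+c\pi_K\Big(1+\log\frac1\zeta\Big).$$
Here $c$ does not depend on $K$ or $\zeta$.

Add these bounds, using Lemmas 6 and 7 and (18). Since $\epsilon+\lambda\delta=J^*$ and $\lambda d_2=d_1$, the limit of $k$ satisfies
$$(1-p-\pi_K)\,d_1\,(k-\beta_1+\beta_2-\mathbb E\Gamma_1-\mathbb E\Gamma_2)\le(1-p)d_1+e_{K,\zeta}+o_{K'}(1).$$
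The terms $m_0$ in (16) and (20) cancel. Let $K'\to\infty$, then $K\to\infty$, and then $\zeta\to0$. We obtain
$$k\le B_1+1-\beta_2+\mathbb E\log\rho_\mu(\Omega_2)\le B_1+B_2,$$
by the last assertion of Lemma 5. ∎

## VIII. Concluding Remarks

We have determined the optimal number of secret messages, up to a factor $1+o(1)$, for the scalar Gaussian wiretap channel and for MISOME channels in which $h$ is an eigenvector of $H_e^\dagger H_e$. For the other MISOME channels we have determined it under generalized eigenvector beamforming, and shown that a tilted beam does strictly better when $\delta\le1/2$. The exact constant in $M^*(n)$ for those channels remains open. In particular, we do not claim that a single tilted beam is optimal.

## Appendix A: Proof of Lemma 1

Work in real coordinates, with standard Gaussian measure $\gamma$. By enlarging $c$, we may assume that all $p_m$ are small. For log-concave $F$, put
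$$F^\#(x)=\int F\Big(\frac{x+y}{\sqrt2}\Big)F\Big(\frac{x-y}{\sqrt2}\Big)\gamma(dy).$$
This is log-concave by Fact 3. The integrand is even and log-concave in $y$. Rotation invariance and Fact 2 give $(\int\prod F_m\,d\gamma)^2\ge\int\prod F_m^\#\,d\gamma$. Iterating $l$ times, with $L=2^l$, gives
$$\gamma\Big(\bigcap_m C_m\Big)^L\ge\int\prod_m(1_{C_m})^{\#l}\,d\gamma.$$

Write $\gamma(C_m)=\Phi(t_m)$. Comparison with a half-space gives
$$\int_{C_m}e^{\langle v,x\rangle}d\gamma\ge e^{|v|^2/2}\Phi(t_m-|v|).\tag{21}$$
The right side tends to infinity with $|v|$, so the left side attains a minimum $z_m$ at some $v_m$. Then $F_m=z_m^{-1}e^{\langle v_m,x\rangle}1_{C_m}$ is the $\gamma$-density of a centered law, and
$$(1_{C_m})^{\#l}(x)=z_m^Le^{-\sqrt L\langle v_m,x\rangle}F_m^{\#l}(x).$$

The last factor is the $\gamma$-density of a normalized sum of $L$ independent samples from that law. By the local limit theorem, it is bounded below on the unit ball for large $l$. Taking $L$th roots gives $\gamma(\bigcap C_m)\ge\prod z_m$.

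The logarithm of the right side of (21) is convex in $|v|$. Its derivative at zero is $-\varphi(t_m)/\Phi(t_m)$. When $p_m$ is small, its second derivative is at least $1/2$ on $[0,1]$. Hence
$$\log z_m\ge\log(1-p_m)-(\varphi(t_m)/\Phi(t_m))^2\ge-p_m-cp_m^{3/2}.$$
The lemma follows. ∎

## Appendix B: Proof of Lemma 7

Put $\Theta_m=\sqrt n\,\ell_1^{\mathcal G}(m,\cdot)/(MR)$. Then $\sum_m\int\Theta_m\,dQ_1\le c\sqrt n$ and
$$\sqrt n\Pr\{\hat W=W,\ \mathcal G\}\le\int R\max_m\Theta_m\,dQ_1.\tag{22}$$
Fix $v,\eta>0$. Let $A_m=\{\Theta_m>v\}$ and $\Lambda(v)=\sum_m\int_{A_m}R\,dQ_1$.

Take $Y\sim Q_1$ and the step (13) with $\vartheta=n^{-3/4}$, written $Y'=e^{-\vartheta}Y+\varsigma N'$. Put
$$\chi_1=\varsigma^2(|N'|^2-n),\qquad\chi_2=\log\frac{R(Y')}{R(Y)},\qquad\chi=\chi_1+\chi_2.$$
For large $n$, uniformly for $|Y'|^2\le n^{1.1}$,
$$\mathbb E\big[(1+e^\chi)1\{|\chi_1|+|\chi_2|>\eta\}\mid Y'\big]\le1/n.\tag{23}$$

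To verify this, use reversibility of the step. The variables $\chi_1$ and $\omega_1(Y)-\omega_1(Y')$ are Gaussian quadratic polynomials whose means and variances are polynomially small. The other factor of $R$ is Lipschitz, so it concentrates at scale $\varsigma$. Its mean changes by $O(\vartheta(|Y'|+\sqrt n))$, the total variation distance between the two Gaussian laws over which $H$ is averaged. Gaussian tail bounds give (23). The event $|Y'|^2>n^{1.1}$ has probability $o(1/M)$.

Given $Y$, the sets
$$C_m=\{N':\Theta_m(Y')e^\chi\le ve^\eta\}$$
are closed and convex. Their complements have probabilities $p_m\le\mathcal U_\vartheta1_{A_m}(Y)+e_m$, where $\sum_m\mathbb Ee_m=o(1)$ by Markov's inequality and (23).

Since $Q_1(A_m)\le c\sqrt n/M\le e^{-n/c}$, Fact 1 gives
$$\sum_m\mathbb E(\mathcal U_\vartheta1_{A_m})^{3/2}\le\sum_mQ_1(A_m)^{1+\vartheta/2}=o(1).$$
So the error term in Lemma 1 has mean $o(1)$.

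Apply that lemma and the tangent bound
$$1-e^{-y}\le c_v+e^{-d/v}y,\qquad c_v=1-e^{-d/v}(1+d/v).$$
Multiply by $R(Y)$, average, and use (23) again. This gives
$$\int R\,1\{\max_m\Theta_m>ve^{2\eta}\}\,dQ_1\le c_v\int R\,dQ_1+e^{-d/v}\Lambda(v)+o(1).\tag{24}$$
A factor $1+o(1)$ on $\Lambda(v)$ has been absorbed in the error, which is possible because the left side is bounded.

Integrate (24) over $[1/K',K']$ and let $\eta\to0$. Use the trivial bound below $1/K'$ and the union bound above $K'$. Put $\mathsf C=\operatorname{clip}(d/\mathsf E')$. Since $\int_0^\infty c_v\,dv=d$, the right side of (22) is at most
$$(d+1/K')\int R\,dQ_1+\int_0^\infty\Pr\{\mathsf C\le v\}\Lambda(v)\,dv+o(1).$$
The last integral equals
$$\sqrt n\,\mathbb E[1_{\mathcal G}(1-\mathsf C/\Theta_W)^+]=\sqrt n\Pr\{\mathcal G,\ \log\Theta_W>\mathsf V\}.\qquad∎$$
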